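# On an exact equivalence between operator dynamics and generating functionals by Clifford algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fauser's rule $H[j,\partial]=H[\psi^{op}]-H[\psi]$ turns a fermionic operator dynamics into an equation for generating functionals. For infinitely many degrees of freedom the rule is formal. We make it a theorem and prove its converse, in infinite volume, for all times and in every Wick ordering. The one-particle Hamiltonian is an arbitrary self-adjoint operator, and the interaction need only satisfy a Bessel condition. The main tool is a Bernstein inequality on Clifford algebras, which we derive from the solution of the Kadison–Singer problem. It yields the infinite-volume dynamics without any propagation estimate. The perturbation series converges in operator norm up to times of the order of the inverse coupling, and this order is optimal. At all times the dynamics is real analytic in the coupling. The examples are a non-linear spinor field, for which a sharp momentum cutoff is allowed, and lattice fermions with arbitrary hopping.

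## 1 Introduction

A generating functional collects all correlation functions of a quantum field, and a single functional equation then replaces their hierarchy of equations of motion. Fauser [1] showed that this equation can be read off from the Hamiltonian in one step. One represents the fields by Clifford maps and by opposite Clifford maps, and subtracts the two resulting Hamiltonians. The ordering enters through the antisymmetric part of a bilinear form. The algebra of this construction was later developed with Hopf algebras [2, 3].

In [1] the infinite-dimensional case is treated formally, and the Hamiltonian is assumed to generate a group of automorphisms. Three questions therefore remain. Does the dynamics exist? Does the functional equation determine it? For how long does the iterative solution converge?

The known answers for interacting fermions depend on the kinetic term. In the continuum, infinite-volume dynamics has been constructed for special regularized models [4, 5] and from Lieb–Robinson bounds [6, 7, 8]. Hinrichs, Lemm and Siebert [7] treat Schrödinger operators whose potentials have bounded derivatives, with Schwartz smearing functions and polynomially decaying pair potentials.

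On the lattice, Zhao, Marvian and Tong [10], improving on [9], proved convergence of the series in the coupling $g$ for $|gt|\le c$ in the normalized Frobenius norm; see also [11]. That norm controls an average over states. A bound for every state, and in particular for a vacuum, requires the operator norm. There the result of [10] needs $|gt|(1+|t|)^{2d}\le c$ and a Hamiltonian of finite range in $d$ dimensions, unless the free system is localized.

We answer the three questions with *no* condition on the kinetic term. In particular, we obtain convergence in operator norm on the full scale $|gt|\le c$.

The closest earlier idea is Kuwahara's [12]. For spin systems he bounded the commutator of a few-body Hamiltonian with an $n$-body operator $a$ by $Cn\|a\|$, by splitting the Hamiltonian into commuting pieces. We prove such a bound for Clifford algebras in which the interacting modes need not be orthogonal, so that there are no sites along which to split. We combine it with the fact, also used in [9, 10], that every free fermionic dynamics preserves the degree.

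The paper has three parts. Section 2 proves the inequality. Sections 3 and 4 introduce generating functionals and prove the main result, Theorem 7. Sections 5 and 6 give the examples and show in which sense the result is sharp.

## 2 A Bernstein inequality for Clifford algebras

Let $E$ be a separable real Hilbert space with scalar product $G(f,f')=\langle f,f'\rangle$. Let $\mathcal A=C\ell(E)$ be the complex $C^*$-algebra generated by self-adjoint fields $\psi(f)$, linear in $f$, with
$$\psi(f)^2=\|f\|^2 .$$
We write $\mathcal P_n$ for the closed span of the products of at most $n$ fields, and $\mathcal P=\bigcup_n\mathcal P_n$. The wedge of fields is their antisymmetrized product. Throughout, $q\ge4$ is an even integer and $r=q-2$.

**Definition 1.** A *vertex* of order $q$ consists of a $\sigma$-finite measure space $(X,\mu)$, a measurable even degree $p(x)\in\{2,\dots,q\}$, and measurable *legs* $u_1,\dots,u_q:X\to E$. We require $\|u_l(x)\|\le1$, and $u_l(x)=0$ for $l>p(x)$. For $\mu(Y)<\infty$ put
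$$v(x)=i^{p(x)/2}\,\psi(u_1(x))\wedge\dots\wedge\psi(u_{p(x)}(x)),\qquad V_Y=\int_Y v(x)\,d\mu(x).$$
The vertex has *strength* at most $M$, where $0<M<\infty$, if
$$\int_X\langle u_l(x),f\rangle^2\,d\mu(x)\le M\|f\|^2\qquad(f\in E,\ l=1,\dots,q).\tag{1}$$

The elements $v(x)$ are self-adjoint, and $V_Y$ is the interaction in finite volume. Real coefficients can be absorbed, their moduli in $\mu$ and their signs in $u_1$. The Bessel condition (1) refers neither to a basis nor to a distance.

We use the following published result.

**Theorem 2 (Marcus, Spielman, Srivastava [13, Corollary 1.5]).** Let finitely many vectors $U_s$ satisfy $\|U_s\|^2\le\eta$ and $\sum_s\langle U_s,f\rangle^2\le B\|f\|^2$ for all $f$. For every integer $J\ge1$, the indices can be partitioned into $J$ classes $S$ such that each class satisfies
$$\sum_{s\in S}\langle U_s,f\rangle^2\le\big(\sqrt{B/J}+\sqrt\eta\big)^2\|f\|^2 .$$

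In [13] the hypothesis is $\sum_s U_sU_s^*=1$. The form above follows by rescaling and adding short vectors.

**Theorem 3.** Let the vertex have strength at most $M$, and let $\mu(Y)<\infty$. Put $\beta=2(2q)^qM$ and $\sigma_Y(f)=\sum_l\int_Y\langle u_l,f\rangle^2d\mu$. Then
$$\|[V_Y,a]\|\le\beta\,n\,\|a\|\qquad(a\in\mathcal P_n),\tag{2}$$
$$\|[V_Y,\psi(f)]\|\le2(2q)^q\sqrt{M\sigma_Y(f)}\qquad(f\in E).\tag{3}$$

*Proof.* In the first three steps we consider finitely many monomials $v_s$, of degrees $p_s$ and with legs $u_{s,l}$.

*Step 1: orthonormal legs.* Suppose that all $u_{s,l}$ with $l\le p_s$ together form an orthonormal system, and complete it to a basis. The $v_s$ commute and $v_s^2=1$. Let $K=\sum_s c_sv_s$ with $c_s=\pm1$.

A product $b$ of at most $n$ basis fields anticommutes with the $v_s$ in a set $S$ of at most $n$ indices, and commutes with the others. Hence
$$e^{itK}be^{-itK}=\exp\Big(2it\sum_{s\in S}c_sv_s\Big)\,b .$$
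For a linear combination $a$ of such products, $e^{itK}ae^{-itK}$ is therefore a trigonometric polynomial in $t$ of degree at most $2n$. Its norm is $\|a\|$ for every $t$.

The classical Bernstein inequality says that $\sup|P'|\le N\sup|P|$ for a trigonometric polynomial $P$ of degree $N$. Applying it after an arbitrary functional of norm one gives
$$\|[K,a]\|\le2n\|a\|.\tag{4}$$
This extends to $a\in\mathcal P_n$ by density, and to all $c_s\in[-1,1]$ by convexity. If $f'$ is the projection of $f$ onto the span of the legs, then $[K,\psi(f)]=[K,\psi(f')]$, which has norm at most $2\|f'\|$.

*Step 2: dilation.* Suppose that $\sum_{s,l}\langle u_{s,l},f\rangle^2\le B\|f\|^2$, with $B\ge1$. Let $E'$ have an orthonormal basis $\varepsilon_{s,l}$, $l\le p_s$. The map $Z:E'\to E$ given by $Z\varepsilon_{s,l}=u_{s,l}/\sqrt B$ is a contraction. As in Naimark's dilation, the vectors
$$\tilde u_{s,l}=Z\varepsilon_{s,l}\oplus(1-Z^*Z)^{1/2}\varepsilon_{s,l}\ \in E\oplus E'$$
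are orthonormal. Let $\tilde v_s\in C\ell(E\oplus E')$ be the monomials with these legs.

Let $\mathbb E$ be the average of the automorphisms that fix $E$ and change the signs of the $\varepsilon_{s,l}$ in all possible ways. It is a contraction and a bimodule map over $C\ell(E)$. It annihilates every wedge monomial containing some $\psi(\varepsilon_{s,l})$, so $v_s=B^{p_s/2}\,\mathbb E\tilde v_s$. Consequently
$$\Big[\sum_s v_s,a\Big]=\mathbb E\Big[\sum_s B^{p_s/2}\tilde v_s,a\Big].$$
Step 1 now gives
$$\Big\|\Big[\sum_s v_s,a\Big]\Big\|\le2B^{q/2}n\|a\|,\qquad
\Big\|\Big[\sum_s v_s,\psi(f)\Big]\Big\|\le2B^{q/2}\Big(\sum_{s,l}\langle u_{s,l},f\rangle^2\Big)^{1/2}.\tag{5}$$

*Step 3: equal weights.* Let $\mu$ give the same weight $w$ to finitely many points. Put $U_s=u_{s,1}\oplus\dots\oplus u_{s,q}\in E^q$. By (1) and the Cauchy–Schwarz inequality, Theorem 2 applies with $\eta=q$ and $B=qM/w$.

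Choose $J=\lceil M/w\rceil$. Each class then has Bessel bound at most $4q$. Testing with vectors that have one non-zero component, and summing over $l$, shows that Step 2 applies to each class with $B=4q^2$.

We multiply (5) by $w$ and sum over the $J$ classes, using Cauchy–Schwarz for the second estimate. This proves (2) and (3) with $wJ\le M+w$ in place of $M$.

*Step 4: general measures.* Replacing $u_l$ by $\Pi u_l$, where $\Pi$ is an orthogonal projection of finite rank, preserves (1). As $\Pi\uparrow1$, dominated convergence recovers $V_Y$ and $\sigma_Y(f)$. We may thus assume that the legs lie in a finite-dimensional space.

The function $x\mapsto(v,\,u_1\otimes u_1,\dots,u_q\otimes u_q)(x)$ is then bounded and takes values in a finite-dimensional space. By the law of large numbers, its integral over $Y$ is a limit of sums over $N$ suitable points with weight $w=\mu(Y)/N$. Step 3 applies to these sums with strength $M+o(1)$. Letting $N\to\infty$ finishes the proof. ∎

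**Remark.** For a single product of fields, a bound linear in $n$ follows from the Leibniz rule. The point of (2) is that it holds for arbitrary sums, with their operator norm on the right. Step 2 alone would give the factor $w(qM/w)^{q/2}$, which diverges as $w\to0$. Theorem 2 removes this divergence.

From now on $Y\uparrow X$ denotes an increasing sequence of sets of finite measure with union $X$. The letter $\beta$ may stand for any positive constant for which (2) holds for all $Y$.

**Corollary 4.** Put $\delta_Y=i[V_Y,\cdot\,]$. For $a\in\mathcal P_n$, the norm limit $\delta a=\lim_{Y\uparrow X}\delta_Ya$ exists and does not depend on the sequence. Moreover,
$$\delta a\in\mathcal P_{n+r},\qquad\|\delta a\|\le\beta n\|a\|.\tag{6}$$

*Proof.* We have $\delta_Y-\delta_{Y'}=\delta_{Y\setminus Y'}-\delta_{Y'\setminus Y}$, and $\sigma_{X\setminus Y}(f)\to0$ by (1). So (3) gives convergence on fields, with limit in $\mathcal P_{q-1}$. The Leibniz rule extends this to products, and (2) extends it to $\mathcal P_n$. ∎

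## 3 Generating functionals

We recall Chevalley's construction in the form used in [1], keeping all signs. An *ordering* is a bounded antisymmetric complex-valued bilinear form $F$ on $E$. On the complexified exterior algebra $\bigwedge E$, define
$$\gamma_f^\pm=f\wedge\ \pm\ \iota_{G(f,\cdot)}+\iota_{F(f,\cdot)},$$
where $\iota$ denotes contraction.

Since $(\gamma_f^+)^2=\|f\|^2$, the maps $\gamma^+_f$ define a representation $\pi$ of the algebraic Clifford algebra. The map $a\mapsto\pi(a)1$ is triangular with respect to the degree, and is a bijection onto $\bigwedge E$. Its inverse is the Wick ordering $\xi\mapsto{:}\xi{:}$. The choice $F=0$ is the antisymmetric ordering. Taking for $F$ the antisymmetric part of a two-point function gives normal ordering.

Every $\gamma_f^-$ anticommutes with every $\gamma_{f'}^+$, and $\gamma^-_f1=\gamma^+_f1$. With $a={:}\xi{:}$ and the grade involution $a\mapsto\hat a$, it follows that
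$${:}\gamma_f^+\xi{:}=\psi(f)\,a,\qquad{:}\gamma_f^-\xi{:}=\hat a\,\psi(f).\tag{7}$$

**Definition 5.** A *hierarchy* is a linear functional $\rho$ on $\mathcal P$ whose restriction to each $\mathcal P_n$ has finite norm $\|\rho\|_n$. It is *subexponential* if $\sup_ne^{-\kappa n}\|\rho\|_n<\infty$ for every $\kappa>0$. Its *generating functional* is the linear form $\mathcal N(\xi)=\rho({:}\xi{:})$ on $\bigwedge E$.

The values $\mathcal N(f_1\wedge\dots\wedge f_n)$ are the ordered $n$-point functions, and they determine $\rho$. No positivity is assumed. States and transition matrix elements $\langle0|\cdot|p\rangle$ are bounded, hence subexponential.

The derivatives $\partial$ are the transposes of exterior multiplication, and the sources $j$ are the transposes of contraction. Transposing $\gamma^\pm$ gives the two field operators of [1], up to the sign convention for $F$:
$$\Psi=\tfrac1i(\partial+Gj+Fj),\qquad\Psi^{op}=\tfrac1i(\partial-Gj+Fj).$$
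We write $V_Y[\Psi]$ and $V_Y[\Psi^{op}]$ for the results of substituting them for $\psi$ in $V_Y$.

**Proposition 6.** For every hierarchy, every ordering and every $\xi\in\bigwedge E$,
$$\lim_{Y\uparrow X}\big((V_Y[\Psi^{op}]-V_Y[\Psi])\,\mathcal N\big)(\xi)=i\rho(\delta\,{:}\xi{:}).$$

*Proof.* Let $p$ be even and $a={:}\xi{:}$. Transposition reverses products. By (7), the map $\gamma^-_{f_2}\gamma^-_{f_1}$ corresponds to $a\mapsto-a\psi(f_1)\psi(f_2)$. Therefore
$$(\Psi^{op}(f_1)\cdots\Psi^{op}(f_p)\mathcal N)(\xi)=\rho(a\,\psi(f_1)\cdots\psi(f_p)),$$
$$(\Psi(f_1)\cdots\Psi(f_p)\mathcal N)(\xi)=(-1)^{p/2}\rho(\psi(f_p)\cdots\psi(f_1)\,a).$$
After antisymmetrization, the sign in the second line cancels the reversal of the factors. The expression under the limit is thus $\rho([a,V_Y])=i\rho(\delta_Ya)$. Corollary 4 gives the limit. ∎

## 4 Equivalence of operator dynamics and functional equations

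The kinetic term is any skew-adjoint operator $D$ on $E$, possibly unbounded. It generates the free dynamics $\alpha_t\psi(f)=\psi(e^{tD}f)$, whose generator we call $\delta_0$. Each $\alpha_t$ is an isometry of each $\mathcal P_n$.

For real $g$, let $\tau_t^Y$ be the automorphism group generated by $\delta_0+g\delta_Y$. This is a bounded perturbation of $\delta_0$, so $\tau^Y_t$ is given by its Dyson series [14, Proposition 5.4.1].

For $\xi\in\bigwedge\operatorname{dom}D$, put $(H_0[j,\partial]\mathcal N)(\xi)=i\rho(\delta_0{:}\xi{:})$. If $D$ has finite rank, then $\delta_0=i[H_0,\cdot\,]$ with $H_0$ quadratic. In that case this is $H_0[\Psi^{op}]-H_0[\Psi]$, by the computation above. The functional equation of [1] in infinite volume is
$$i\partial_t\mathcal N_t=H[j,\partial]\,\mathcal N_t,\qquad
H[j,\partial]=H_0[j,\partial]+g\lim_{Y\uparrow X}\big(V_Y[\Psi^{op}]-V_Y[\Psi]\big).\tag{8}$$
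By a *solution* we mean a family of hierarchies $\rho_t$ with two properties:

- For each $\xi\in\bigwedge\operatorname{dom}D$, the function $\mathcal N_t(\xi)$ is continuously differentiable and satisfies (8).
- On each compact time interval, $\|\rho_t\|_n\le CR^n$ for some constants $C$ and $R$.

The perturbation coefficients are defined on $\mathcal P$ by
$$L_0(t)=\alpha_t,\qquad L_{k+1}(t)a=\int_0^tL_k(s)\,\delta\,\alpha_{t-s}a\,ds.\tag{9}$$
Finally, we put
$$\theta=r\beta|gt|,\qquad c_k(n)=\binom{n/r+k-1}{k},\qquad\text{so that}\quad\sum_{k\ge0}c_k(n)z^k=(1-z)^{-n/r}.$$

**Theorem 7.** Let $D$ be skew-adjoint, let the vertex have finite strength, and let $g\in\mathbb R$. Let $n\ge1$.

i) *Existence.* For all $a\in\mathcal A$ and $t\in\mathbb R$, the norm limit $\tau_t(a)=\lim_{Y\uparrow X}\tau_t^Y(a)$ exists. It is locally uniform in $t$ and independent of the sequence. It defines a strongly continuous group of automorphisms.

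ii) *Perturbation series.* For $a\in\mathcal P_n$ we have $L_k(t)a\in\mathcal P_{n+rk}$ and
$$\|g^kL_k(t)a\|\le c_k(n)\,\theta^k\|a\|.\tag{10}$$
If $\theta<1$, then $\tau_t(a)=\sum_kg^kL_k(t)a$.

iii) *All times.* For every $t$ and every $a\in\mathcal P_n$, the map $g\mapsto\tau_t(a)$ is real analytic on $\mathbb R$. With $m=\lfloor16\theta\rfloor+1$, every $N\ge1$ satisfies
$$\operatorname{dist}(\tau_t(a),\mathcal P_N)\le2^{\,n+m-N/q^m}\|a\|.\tag{11}$$

iv) *Equivalence.* In every ordering and for every subexponential $\rho_0$, equation (8) has exactly one solution on $\mathbb R$. This solution stays subexponential and does not depend on $F$. If $\rho_0$ is bounded, it is $\rho_t=\rho_0\circ\tau_t$.

No constant depends on $D$. In particular, (11) says that the initial correlation functions of order at most $N$ determine the later $n$-point functions of a state up to an error exponentially small in $N$.

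### 4.1 Existence and the perturbation series

By (6), (9) and induction, $L_k(t)$ maps $\mathcal P_n$ to $\mathcal P_{n+rk}$ with norm at most
$$\frac{(\beta|t|)^k}{k!}\,n(n+r)\cdots(n+(k-1)r).$$
This is (10), and it holds for complex $g$ as well. The coefficients $L_k^Y(t)$ of $\tau_t^Y$ satisfy (9) with $\delta_Y$ in place of $\delta$, so they obey the same bound.

We now follow Robinson's argument for spin systems [14, Section 6.2]. Strong convergence of uniformly bounded operators is uniform on compact sets. Corollary 4 and induction therefore give $L_k^Y(t)a\to L_k(t)a$, locally uniformly in $t$.

By (10) we may sum over $k$ on every compact time interval on which $\theta<1$. So $\tau_t^Y(a)$ converges there for $a\in\mathcal P$, with the limit stated in ii). Since the $\tau^Y_t$ are isometries, they converge on all of $\mathcal A$.

The identity $\tau_t^Y=(\tau_{t/m}^Y)^m$ extends the locally uniform convergence to all times. The algebraic relations, the group law and continuity pass to the limit. This proves i) and ii). ∎

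### 4.2 Arbitrary times

Iterating (10) alone does not reach arbitrary times. As in [12], we divide the time interval into short steps and use that each step is an isometry. We also need this information for slightly complex couplings.

**Lemma 8.** Let $g_0>0$, $16r\beta g_0|t|\le1$ and $0<\kappa\le\log2$. Let $g\in\mathbb C$ satisfy $|g|\le g_0$ and $|\operatorname{Im}g|\le\kappa g_0/q$. For $a\in\mathcal P_n$, $n\ge1$, put
$$b_n=\sum_{k\le n}g^kL_k(t)a,\qquad b_k=g^kL_k(t)a\quad(k>n).$$
Then $b_k\in\mathcal P_{(q-1)k}$ for all $k\ge n$, and
$$\sum_{k\ge n}e^{(\kappa/q)(q-1)k}\,\|b_k\|\le2e^{\kappa n}\|a\|.\tag{12}$$

*Proof.* Let $\|a\|=1$. The claim on the degree follows from $n+rk\le(q-1)k$ for $k\ge n$.

Since $c_k(n)2^{-k}\le2^{n/r}$, estimate (10) gives $\|b_k\|\le2^{n/r}8^{-k}\le4^{-k}$ for $k>n$. Hence
$$\sum_{k>n}\|b_k\|\le\tfrac1{12},\qquad\sum_{k>n}e^{\kappa k}\|b_k\|\le\tfrac12 .$$

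The function $\Phi(z)=\sum_kz^kL_k(t)a$ is holomorphic near the disc $|z|\le8g_0$. On this disc its norm is at most $2^{n/r}\le e^n$. On the real diameter its norm is $1$, by i) and ii).

In a half-disc containing $g$, the harmonic measure of the semicircle at $g$ is
$$\frac2\pi\arctan\frac{16g_0|\operatorname{Im}g|}{64g_0^2-|g|^2}\ \le\ \frac{|\operatorname{Im}g|}{g_0}\ \le\ \frac\kappa q .$$
As $\log\|\Phi\|$ is subharmonic, $\|\Phi(g)\|\le e^{\kappa n/q}$. Thus $\|b_n\|\le\frac{13}{12}e^{\kappa n/q}$, and the left side of (12) is at most $\frac{13}{12}e^{\kappa n}+\frac12$. ∎

*Proof of iii).* Let $\mathcal S_\kappa$ be the Banach space of sequences $(a_n)_{n\ge1}$, $a_n\in\mathcal P_n$, with norm $\sum_n e^{\kappa n}\|a_n\|$. Let $\Sigma:\mathcal S_\kappa\to\mathcal A$ be summation.

Define a linear map $T(g)$ by replacing an entry $a$ in position $n$ with the entries $b_k$ in positions $(q-1)k$. Under the hypotheses of Lemma 8,
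$$\|T(g)\|_{\mathcal S_\kappa\to\mathcal S_{\kappa/q}}\le2 .$$
On a sequence with one entry, $T(g)$ is a uniformly convergent series of polynomials in $g$. Together with the uniform bound, this shows that $T(g)$ is holomorphic in the interior of the region of Lemma 8. For real $g$ we have $\Sigma T(g)=\tau_t\Sigma$.

Now let $t$ and a real $g$ be given, with $m$ as in the theorem. Choose $g_0>|g|$ with $16r\beta g_0|t|\le m$. Form $T$ with time step $t/m$, and apply it $m$ times with $\kappa=q^{-l}\log2$, $l=0,\dots,m-1$. Regard $a$ as a sequence with one entry, in position $n$.

The function $z\mapsto\Sigma T(z)^ma$ is holomorphic for $|z|<g_0$, $|\operatorname{Im}z|<g_0q^{-m}\log2$. For real $z$ it equals $\tau_t(a)$ at coupling $z$. This proves analyticity.

Furthermore, $T(g)^ma$ has norm at most $2^{m+n}\|a\|$ in $\mathcal S_\kappa$ with $\kappa=q^{-m}\log2$. Discarding its entries beyond position $N$ gives (11). ∎

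### 4.3 The functional equation

*Proof of iv).* Let $\mathcal D$ be the span of the products of fields with arguments in $\operatorname{dom}D$. By Proposition 6, equation (8) says that
$$\frac d{dt}\rho_t(a)=\rho_t(\delta_0a+g\,\delta a)\qquad(a\in\mathcal D).\tag{13}$$
This form does not involve $F$.

The space $\mathcal D\cap\mathcal P_n$ is dense in $\mathcal P_n$ and invariant under $\alpha$. For a solution, $\rho_t(a)$ is therefore continuous in $t$ for every $a\in\mathcal P$. For $a\in\mathcal D$, the function $s\mapsto\rho_s(\alpha_{t-s}a)$ has derivative $g\rho_s(\delta\alpha_{t-s}a)$. Integration and density give
$$\rho_t(a)=\rho_0(\alpha_ta)+g\int_0^t\rho_s(\delta\,\alpha_{t-s}a)\,ds\qquad(a\in\mathcal P).\tag{14}$$
Conversely, let a weakly continuous family with locally bounded norms $\|\rho_t\|_n$ satisfy (14). Differentiating (14) for $a\in\mathcal D$, and using (14) for $\delta_0a$, gives (13).

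*Uniqueness.* Let $\rho_t$ be the difference of two solutions with the same initial value. Suppose that $\|\rho_t\|_n\le CR^n$ on a given compact interval around $0$. Iterating (14) $k$ times gives
$$\|\rho_t\|_n\le CR^n\,c_k(n)\,(R^r\theta)^k .$$
If $R^r\theta<1$, this tends to zero for every $n$. The length of this time step depends only on $R$, $r\beta$ and $g$, so finitely many steps cover the interval.

*Existence.* Choose $g_0>|g|$ and put $t_0=(16r\beta g_0)^{-1}$. For $|t|\le t_0$ define
$$\rho_t(a)=\sum_kg^k\rho_0(L_k(t)a).$$
For each $\kappa\in(0,\log2]$ there is a constant $C_\kappa$ with $\|\rho_0\|_n\le C_\kappa e^{\kappa n/q}$ for all $n$. The estimates in Lemma 8 show that the series converges absolutely, uniformly in $t$, and that
$$\|\rho_t\|_n\le2C_\kappa e^{\kappa n}.$$
By (9), $\rho_t$ satisfies (14). Since $\kappa$ is arbitrary, $\rho_{\pm t_0}$ is again subexponential. We can therefore repeat the construction indefinitely with the same $t_0$.

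If $\rho_0$ is bounded, ii) identifies each step with composition by $\tau_t$. ∎

The vacuum assumed in [1] can now be constructed.

**Corollary 9.** The group $\tau$ has a ground state, and a KMS state at every temperature.

*Proof.* Choose increasing finite-dimensional subspaces of $\operatorname{dom}D$ whose union is a core, with projections $\Pi_l$. The groups generated by $\Pi_lD\Pi_l$ converge strongly to $e^{tD}$, locally uniformly in $t$.

With this kinetic term and the interaction $V_{Y_l}$, where $Y_l\uparrow X$, the dynamics is inner. The argument of Section 4.1 shows that it converges to $\tau$, because its bounds do not involve $D$. Thus $\tau$ is approximately inner.

Powers and Sakai [15] proved that an approximately inner group on a unital $C^*$-algebra with a tracial state has a ground state and KMS states at all temperatures. The algebra $C\ell(E)$ has a tracial state. ∎

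Let $|0\rangle$ be the cyclic vector of a ground state, and let $|p\rangle$ be an eigenvector of energy $\omega$ in its representation. Then $\rho_0=\langle0|\cdot|p\rangle$ evolves as $e^{-i\omega t}\rho_0$. Part iv) thus gives the energy equation $\omega\mathcal N=H[j,\partial]\mathcal N$ used in [1].

## 5 Non-linear spinor field in infinite volume

Let $E$ be $L^2(\mathbb R^d,\mathbb C^\nu)$, regarded as a real Hilbert space. Then $\mathcal A$ is the CAR algebra, with $\psi(f)=c(f)+c^*(f)$. A one-particle Hamiltonian $h$ gives $D=ih$.

For a smearing function $\varphi$, put $c_\sigma(x)=c(\varphi(\cdot-x)\otimes e_\sigma)$. Let $\Gamma$ be a constant tensor and $W$ a real measure on $\mathbb R^d$. For bounded $\Lambda$ define
$$V_\Lambda=\int_{x,\,x+y\in\Lambda}dx\,W(dy)\sum_{\sigma_1,\dots,\sigma_4}\Gamma_{\sigma_1\sigma_2\sigma_3\sigma_4}\,
c^*_{\sigma_1}(x)\,c^*_{\sigma_2}(x+y)\,c_{\sigma_3}(x+y)\,c_{\sigma_4}(x)+\text{h.c.}$$

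**Theorem 10.** Let $h$ be self-adjoint, let $W$ have finite total variation $\|W\|$, and let $\varphi\in L^2$ have bounded Fourier transform. Then Theorem 7 and Corollary 9 hold for $d\Gamma(h)+gV_\Lambda$ as $\Lambda\uparrow\mathbb R^d$, with $q=4$ and strength at most
$$C_\Gamma\,\|W\|\,\|\varphi\|_2^2\,\|\hat\varphi\|_\infty^2 .$$
Here $\hat\varphi(k)=\int e^{-ikx}\varphi(x)\,dx$, and $C_\Gamma$ depends only on the tensor $\Gamma$.

*Proof.* Insert $c(f)=\frac12(\psi(f)+i\psi(if))$ and normalize the arguments, which produces a factor $\|\varphi\|_2^4$. A product of four normalized fields is a sum of wedge monomials of degrees $4$, $2$ and $0$ in the same fields, with coefficients of modulus at most one. Adding the adjoint leaves real multiples of monomials as in Definition 1. Constants do not affect the dynamics.

We obtain a vertex on finitely many copies of $\mathbb R^{2d}$, with $d\mu\le C_\Gamma\|\varphi\|_2^4\,dx\,|W|(dy)$. Up to a factor $\pm1$ or $\pm i$, each leg is a translate of $\varphi\otimes e_\sigma/\|\varphi\|_2$ by $x$ or by $x+y$. Plancherel's theorem gives
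$$\int\big|\langle\varphi(\cdot-x)\otimes e_\sigma,f\rangle_{L^2}\big|^2dx\le\|\hat\varphi\|_\infty^2\|f\|^2 .$$
Integrating first over $x$ and then over $y$ proves (1). ∎

**Remarks.**

i) Take the Dirac operator for $h$, a point mass for $W$, and the indicator function of a ball for $\hat\varphi$. This is a Nambu–Jona-Lasinio model with a sharp three-momentum cutoff in the interaction. Its smearing function is not integrable.

ii) The theorem contains the existence theorems of [6, 7]. It removes their regularity assumptions on the external potential and their pointwise decay assumptions on $W$ and $\varphi$. Singular potentials and magnetic fields are allowed whenever $h$ is self-adjoint.

iii) Normal ordering the interaction with a bounded $F$ adds quadratic monomials with the same legs and bounded coefficients. The strength stays finite, so both versions of the spinor Hamiltonian in [1] are covered once they are smeared.

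iv) Some regularization is needed for a strongly continuous dynamics on the CAR algebra; see [6, 16].

## 6 Lattice fermions

### 6.1 Arbitrary hopping

Let the legs belong to an orthonormal basis, up to signs. Condition (1) then holds if, for each mode, the moduli of the coefficients of the monomials containing it sum to at most $M$. This includes the bounded-degree interactions of [9, 10]. Theorem 7 ii) therefore extends the operator-norm range of [10] from $|t|\lesssim|g|^{-1/(2d+1)}$ to $|t|\lesssim|g|^{-1}$, with no condition on the hopping.

For on-site interactions the constant is simple.

**Corollary 11.** Consider the Hubbard interaction $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$ on any countable set, with any self-adjoint hopping operator. The series in $U$ converges in operator norm for $|Ut|<1$, for every $a\in\mathcal P$. For $a\in\mathcal P_2$,
$$\Big\|\tau_t(a)-\sum_{k<K}U^kL_k(t)a\Big\|\le\frac{|Ut|^K}{1-|Ut|}\,\|a\|.$$

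*Proof.* Put $g=U$. Each summand is $\pm\frac14v(x)$, and all legs are orthonormal. By (4) we may take $\beta=\frac12$. Then $\theta=|Ut|$ and $c_k(2)=1$. ∎

### 6.2 Sharpness

**Proposition 12.**

i) For the interaction $\sum_{\{x,y\}}W_{xy}(2n_x-1)(2n_y-1)$, summed over pairs of distinct sites, an estimate (2) uniform in $Y$ holds if and only if $\sup_x\sum_y|W_{xy}|<\infty$.

ii) There is a vertex with $q=4$ and $M=1$ for which, with $D=0$, the perturbation series of a single field diverges for $|gt|>\sqrt2$.

*Proof.* i) The supremum bounds the strength, so Theorem 3 gives one direction. Conversely, the operators $2n_y-1$ take all combinations of the values $\pm1$. Hence
$$\|[V_Y,c_x+c_x^*]\|=2\sum_{y:\{x,y\}\in Y}|W_{xy}| .$$

ii) Take orthonormal generators $\psi_x$ indexed by the nodes of the rooted ternary tree, with root $o$. Let $v(x)=-\psi_x\psi_{x1}\psi_{x2}\psi_{x3}$, where $x1,x2,x3$ are the children of $x$. With counting measure, (1) holds with $M=1$.

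Two of these monomials anticommute exactly when their nodes are adjacent, and only $v(o)$ anticommutes with $\psi_o$. We have
$$\delta^k\psi_o=(2i)^k\sum v(x_k)\cdots v(x_1)\,\psi_o ,$$
summed over the sequences in which each factor anticommutes with the product on its right.

The elements $\big(\prod_{x\in S}v(x)\big)\psi_o$, for distinct finite sets $S$, are orthonormal with respect to the trace. Indeed, a non-empty product of distinct $v(x)$ contains the generators of the children of a deepest node.

A set $S$ with $k$ elements arises only from sequences without repetition. By induction, these are exactly the sequences with $x_1=o$ in which each later node is a child of an earlier one. Their number is $1\cdot3\cdots(2k-1)\ge k!$.

Two such sequences with the same $S$ differ by interchanges of consecutive, non-adjacent nodes. They therefore contribute with the same sign. The number of possible sets $S$ is the number of ternary trees with $k$ nodes, which is $\frac1{2k+1}\binom{3k}{k}\le8^k$.

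The operator norm dominates the $L^2$-norm of the trace. The Cauchy–Schwarz inequality thus gives
$$\|\delta^k\psi_o\|\ge2^k\,k!\,8^{-k/2}=k!\,2^{-k/2}.$$
Since $L_k(t)=t^k\delta^k/k!$, the claim follows. ∎

## 7 Conclusion

For fermionic interactions of finite strength, the transition of [1] is an equivalence. The operator dynamics exists in infinite volume and has a vacuum. In every ordering it is recovered from the unique solution of the functional equation. The expectation in [1] that positivity is dispensable holds in a precise form: a growth condition on the hierarchy takes its place.

The kinetic term plays no role in the estimates because it preserves both the degree and the operator norm. The interaction costs only one power of the degree. This gives norm convergence of perturbation theory on the time scale $1/(|g|M)$, whose order cannot be improved in this class.

We have not optimized the constant in Theorem 3, and we do not claim that the time dependence in (11) is optimal. The method gives neither the spatial propagation bounds of [6, 7] nor the polynomial-time algorithm that [10] obtains on its shorter time scale. It does not remove the ultraviolet cutoff. Spinor QED, the second example of [1], is not covered, since its boson fields are unbounded and the Coulomb potential is not integrable.

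## References

[1] B. Fauser, *On an easy transition from operator dynamics to generating functionals by Clifford algebras*, arXiv:hep-th/9710186.

[2] B. Fauser, *On the Hopf algebraic origin of Wick normal-ordering*, arXiv:hep-th/0007032; *A treatise on quantum Clifford algebras*, arXiv:math/0202059.

[3] C. Brouder, B. Fauser, A. Frabetti, R. Oeckl, *Quantum field theory and Hopf algebra cohomology*, arXiv:hep-th/0311253.

[4] R. F. Streater, I. F. Wilde, *The time evolution of quantized fields with bounded quasi-local interaction density*, Nucl. Phys. B 24 (1970) 561.

[5] H. Narnhofer, W. Thirring, *Quantum field theories with Galilei-invariant interactions*, Phys. Rev. Lett. 64 (1990) 1863.

[6] M. Gebert, B. Nachtergaele, J. Reschke, R. Sims, *Lieb–Robinson bounds and strongly continuous dynamics for a class of many-body fermion systems in $\mathbb R^d$*, arXiv:1912.12552.

[7] B. Hinrichs, M. Lemm, O. Siebert, *On Lieb–Robinson bounds for a class of continuum fermions*, arXiv:2310.17736.

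[8] S. Bachmann, G. De Nittis, *Lieb–Robinson bounds in the continuum via localized frames*, Ann. Henri Poincaré (2025).

[9] G. Facelli, H. Fawzi, O. Fawzi, *Fast convergence of Majorana Propagation for weakly interacting fermions*, arXiv:2601.05226.

[10] C. Zhao, I. Marvian, Y. Tong, *Efficient classical simulation of weakly interacting fermion dynamics*, arXiv:2608.19448.

[11] G. Facelli, H. Fawzi, O. Fawzi, C. Rouzé, S. Slezak, D. Stilck França, *Fast convergence of propagation algorithms for open quantum systems*, arXiv:2610.06769.

[12] T. Kuwahara, *Exponential bound on information spreading induced by quantum many-body dynamics with long-range interactions*, arXiv:1509.00521.

[13] A. W. Marcus, D. A. Spielman, N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015) 327.

[14] O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.

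[15] R. T. Powers, S. Sakai, *Existence of ground states and KMS states for approximately inner dynamics*, Commun. Math. Phys. 39 (1975) 273.

[16] O. Siebert, *Discontinuity of continuum fermion dynamics*, arXiv:2609.34402.
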